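\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Converse to Springer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V\cong\C^d$, and let $f=(f_1,\dots,f_r):V\to B=\C^r$ be a map whose components are homogeneous polynomials of positive degrees $d_1,\dots,d_r$. If the fiber $X_b=f^{-1}(b)$ is smooth and connected, shrinking it by scalars produces a perverse sheaf of nearby cycles $P_b$ on its asymptotic cone. The fiber is {\em transverse to infinity} if there is a constant $k$ such that $|l(x)|\le k\|l\|$ whenever $l\in V^*$ is conormal to $X_b$ at $x$. Grinberg [G1, Theorem 1.1] proved that in this case the Fourier transform of $P_b$ is the intersection homology extension of a single local system $\cL$. In particular, $\End(P_b)=\End(\cL)$.

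When $f$ is the adjoint quotient of a semisimple Lie algebra, this endomorphism ring is the group algebra of the Weyl group, and one recovers Springer theory. Grinberg's theorem showed that the theory does not need a simultaneous resolution. Its applications, however, have started from a group action, a Cartan subspace and a Weyl group. We show here that the Cartan subspace and the Weyl group are forced by one numerical condition on $\cL$. In rank at least three, so is the group action.

For a regular point $x$ of $f$, let $N_x\subset V^*$ be the span of the $d_xf_j$. Let $C\subset V\times V^*$ be the closure of the set of pairs $(x,l)$ with $x$ regular and $l\in N_x$. The cone $\Gamma_l=\{x\mid (x,l)\in C\}$ is the {\em polar variety} of $l$. We call $f$ {\em admissible} if:

(A1) the general fiber of $f$ is non-empty and irreducible;

(A2) $\Gamma_l\cap f^{-1}(0)=\{0\}$ for general $l$;

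(A3) the general fiber of $f$ is transverse to infinity.

\noindent
Condition (A2) holds whenever $C$ dominates $V^*$ and $f$ satisfies Thom's $A_f$ condition along a conic stratification of the zero fiber. Thom's condition is the usual hypothesis for defining nearby cycles over a base of dimension greater than one.

\begin{thm}\label{main}
Let $f$ be admissible, and let $\cL$ be the local system of a general fiber. Then $\rank\cL$ is a positive multiple of $d_1\cdots d_r$. Assume that
$$\rank\cL=d_1\cdots d_r .$$

{\em (i)} There are a decomposition $V=\fc\oplus T$ and a finite complex reflection group $W\subset GL(\fc)$, such that $f|_\fc$ identifies $B$ with $\fc/W$, and $\ker d_cf=T$ for all $c\in\fc$ off the reflecting hyperplanes.

{\em (ii)} Let $b\in B$ lie off the discriminant of $W$. Then $X_b$ is smooth, connected and transverse to infinity. The braid group of $W$ acts on $P_b$, and this action identifies $\End(P_b)$ with a Hecke algebra of $W$. The stalks of $\cL$ are free of rank one over this algebra.

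{\em (iii)} If $W$ is irreducible and $r\ge3$, then the group
$$G=\{u\in GL(V)\mid f\circ u=f\}$$
is transitive on each of these fibers, and $\C[V]^G=\C[f_1,\dots,f_r]$.
\end{thm}

We call an admissible map {\em minimal} if $\rank\cL=d_1\cdots d_r$. The following examples indicate the scope of this condition.

\begin{ex}{\em
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a symmetric pair, and let $f$ be the quotient map of $V=\mathfrak p$. For general $l\in\mathfrak p^*\cong\mathfrak p$, the polar variety is the Cartan subspace through $l$. The map $f$ is minimal, and $W$ is the little Weyl group. The adjoint quotient is a special case.}
\end{ex}

\begin{ex}{\em
For $r=1$, the ratio $\rank\cL/d_1$ is the degree of the gradient map $\mathbb P(V)\dashrightarrow\mathbb P(V^*)$. For a generic form it equals $(d_1-1)^{d-1}$. The determinant and the product $x_1\cdots x_d$ are minimal. A minimal form has a birational gradient map and a polynomial multiplicative Legendre transform. Such forms were studied by Etingof, Kazhdan and Polishchuk [EKP].}
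\end{ex}

\begin{ex}\label{iso}{\em
Let $\Phi$ be the Cartan--M\"unzner polynomial of an isoparametric hypersurface in a sphere, with at least three principal curvatures. Then the complexification of $(\|x\|^2,\Phi)$ is minimal. The inhomogeneous hypersurfaces of Ferus, Karcher and M\"unzner [FKM] therefore give infinitely many Springer theories whose fibers are not orbits of any linear group. They also show that (iii) fails for $r=2$.}
\end{ex}

For the polar representations of a connected reductive group, the statement corresponding to (i) is due to Dadok and Kac [DK]. The statement corresponding to (ii) was proved by Grinberg [G2] for polar representations which are visible or of rank one, and was refined in [GVX1], [GVX2]. Once (i) is known, our proof of (ii) follows the strategy of [G2], which plays two commuting monodromy actions against each other.

Parts (i) and (iii) have precursors in Riemannian geometry. Terng [Te] attached a Coxeter group to an isoparametric submanifold. Thorbergsson [Th] proved that the compact irreducible ones of rank at least three are homogeneous. In our setting there is no metric, and the reflections may have any order. The flatness of the normal bundle, which is assumed in the Riemannian theory, is here the main thing to be proved. The idea of deducing homogeneity from a connection adapted to the curvature distributions comes from the proofs of Thorbergsson's theorem by Olmos [O] and Heintze and Liu [HL].

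Two questions are left open. We do not prove that the group $G$ in (iii) is reductive. When it is, (i) says that $V$ is a polar representation of $G$. We also do not classify minimal maps of rank one or two.

Section 2 sets up notation and computes $\rank\cL$. Parts (i) and (ii) are proved in Section 3, except for one proposition, which occupies Section 4. Part (iii) is proved in Section 5. Example \ref{iso} is treated in Section 6.

\section{Notations}

\subsection{Reflection Groups}

Let $W\subset GL(\fc)$ be a finite complex reflection group, and fix an invariant Hermitian form on $\fc$. For a reflecting hyperplane $H$, let $W_H$ be its pointwise stabilizer, $\alpha_H$ an equation of $H$, and $v_H$ a non-zero vector orthogonal to $H$. The complement $\fc^\reg$ of these hyperplanes is the locus where $W$ acts freely. The braid group $\mathrm{Br}_W=\pi_1(\fc^\reg/W)$ contains a braid reflection $\sigma_H$, defined up to conjugacy, which turns around $H$ through the angle $2\pi/|W_H|$.

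A {\em Hecke algebra} of $W$ is a quotient of $\C[\mathrm{Br}_W]$ by relations $R_H(\sigma_H)=0$, one for each orbit of hyperplanes, where $R_H$ is monic of degree $|W_H|$ and $R_H(0)\ne0$. Every such algebra has dimension $|W|$. This is the freeness conjecture of [BMR] in characteristic zero, now a theorem through the work of many authors (see [E]).

\subsection{Thimbles}\label{thimbles}

Let $X\subset V$ be smooth and closed, of dimension $n$. Call $l\in V^*$ {\em tame} if the projection $T^*_XV\to V^*$ is a finite covering over a neighborhood of $l$. Then $l|_X$ has finitely many critical points, all non-degenerate. The norm of $l|_{T_xX}$ is the distance from $l$ to the conormal space at $x$, so it is bounded away from zero outside a compact subset of $X$. Morse theory and Picard--Lefschetz theory therefore apply to $l|_X$ as if it were proper (cf.\ [Br]).

Put $M(X,l)=H_n(X,\{\re l>R\};\C)$ for large $R$. A {\em thimble} at a critical point $x$ is the class of a Lefschetz thimble over a path from $l(x)$ along which the real part increases. We use three standard facts.

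(a) One thimble at each critical point gives an integral basis of $M(X,l)$.

(b) The thimble at $x$ is unique up to sign, modulo thimbles at the critical points $x'$ with $\re l(x')>\re l(x)$.

(c) Thimbles are represented by compact cycles, and they remain thimbles under a small deformation of the function.

In particular, $M(X,l)$ is a local system on the set of tame $l$.

\begin{lemma}\label{LM}
Assume $X$ is connected and transverse to infinity, and $T^*_XV$ dominates $V^*$. Then $\cL\cong M(X,\cdot)$ over a dense Zariski open subset of $V^*$.
\end{lemma}
\begin{pf}
By [G1, Corollary 3.2, Proposition 3.3 and Section 4.2] and Poincar\'e duality, $\cL_l$ is the $n$-th homology of $X\cap\{\|x\|<\eta\}$ relative to $\{\re l>R\}$, whenever $R$ and $\eta/R$ are large. Letting $\eta\to\infty$ gives $M(X,l)$. For general $l$, the pair which computes the stalk in [G1, Lemma 3.1] moves by a stratified isotopy when $l$ is perturbed. So parallel transport in $\cL$ consists of regarding one compact cycle as a relative cycle for all nearby $l$. This is also the parallel transport in $M$.
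\end{pf}

\subsection{The Polar Varieties}

\begin{lemma}\label{rank}
If $f$ is admissible and $l$ is general, then $\Gamma_l$ has pure dimension $r$, the map $f|_{\Gamma_l}$ is finite, and $\rank\cL=\deg\Gamma_l\cdot d_1\cdots d_r$.
\end{lemma}
\begin{pf}
The variety $C$ is irreducible of dimension $d+r$, and it dominates $V^*$ by (A2). This gives the dimension of $\Gamma_l$. Finiteness follows from (A2) and homogeneity. By Lemma \ref{LM}, $\rank\cL$ is the number of critical points of a general $l$ on a general $X_b$. These are the points of $\Gamma_l\cap X_b$. The hypersurfaces $f_j=b_j$ have no common point at infinity on $\Gamma_l$, so B\'ezout's theorem gives the count.
\end{pf}

This proves the first assertion of Theorem \ref{main}. It also shows that $f$ is minimal exactly when the general $\Gamma_l$ is a linear subspace.

From now until the end of Section 5, $f$ is minimal. Put $\rho=d_1\cdots d_r$ and $n=d-r$. Fix a dense Zariski open $U\subset V^*$ over which $C$ is a vector bundle, with $f$ finite on each fiber. For $l\in U$, the map $f:\Gamma_l\to B$ is flat of degree $\rho$. Its general point is \'etale, hence regular for $f$.

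We write $s\cdot d_xf=\sum s_j\,d_xf_j$, and regard $s\in\C^r$ as a covector on $B$. For a regular point $x\in\Gamma_l$, we define $s(x,l)$ by $l=s(x,l)\cdot d_xf$.

Note that a polynomial on $V$ which is constant on the general fibers of $f$ belongs to $\C[f_1,\dots,f_r]$. Indeed, it comes from a rational function on $B$ whose pull-back to the finite cover $\Gamma_l$ is regular.

\section{Outline of Proof of Theorem \ref{main}}

\subsection{The Critical Values}

For $l\in U$, consider the polynomial
$$\chi(t,b,l)=\prod_{x\in\Gamma_l\cap X_b}(t-l(x)),$$
where the points are counted with multiplicity. It is a weighted homogeneous polynomial in $(t,b)$. Let $\gamma:U\to\C^m$ be the list of its coefficients.

\begin{lemma}\label{gamma}
The map $\gamma$ extends to a polynomial map on $V^*$, whose image has dimension $r$. For $l\in U$, the differential $d_l\gamma$ vanishes on $\Gamma_l^\perp$. There is a polynomial map $Q:B\times\C^r\to\C^m$ such that
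\begin{equation}\label{Q}
\gamma(s\cdot d_xf)=Q(f(x),s)\quad\mbox{for all }x\in V,\ s\in\C^r.
\end{equation}
\end{lemma}
\begin{pf}
For general $b$, the roots of $\chi$ are $O(\|l\|)$ by (A3). So $\chi(t,b,\cdot)$ is locally bounded on $V^*$, hence polynomial. Interpolating at finitely many general $b$ shows that $\gamma$ is polynomial.

The derivative of a non-degenerate critical value $l(x)$ in the direction $\dot l$ is $\dot l(x)$. All the critical points lie in $\Gamma_l$. Therefore $d_l\gamma$ vanishes on $\Gamma_l^\perp$, and it has rank at most $r$.

Choose $x\in\Gamma_l$ where $f|_{\Gamma_l}$ is \'etale, and let $l'\in N_x$ be close to $l$. The germ of $l'\circ(f|_{\Gamma_{l'}})^{-1}$ at $f(x)$ is a root of $\chi(t,\cdot,l')$, and its differential is $s(x,l')$. So $\gamma(l')$ determines $l'$ up to $\rho$ choices. The image of $\gamma$ thus has dimension $r$.

Over the regular points of $f$, the pairs $(x,s)$ are coordinates on $C$. In them the symplectic form of $V\times V^*$ restricts to $\sum ds_j\wedge df_j$. A tangent vector $(\dot x,\dot l)$ along which $f$ and $s$ are constant lies in the kernel of this form. The vectors $(v,0)$, $v\in\Gamma_l$, are tangent to $C$. Hence $\dot l\in\Gamma_l^\perp$, and $d_l\gamma(\dot l)=0$. By (A1), $\gamma(s\cdot d_xf)$ is constant as $x$ moves in a general fiber. This gives (\ref{Q}).
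\end{pf}

\subsection{The Weyl Group}

For $l,l_1\in U$, the fiber product $\Gamma_l\times_B\Gamma_{l_1}$ is finite and flat over each factor. So each of its irreducible components maps onto both factors.

\begin{prop}\label{key}
There is a dense Zariski open $U'\subset U$ such that, for all $l,l_1\in U'$, the rational map
$$\lambda:\Gamma_l\times_B\Gamma_{l_1}\dashrightarrow V^*,\qquad \lambda(x,x_1)=s(x_1,l_1)\cdot d_xf,$$
is constant on each irreducible component.
\end{prop}

This is the central step, and its proof is given in Section 4.

\begin{cor}\label{graphs}
Let $l,l_1\in U'$. The space $N_x$ is the same for all regular points $x\in\Gamma_l$. Calling it $N(l)$, we have $V=\Gamma_l\oplus N(l)^\perp$. The components of $\Gamma_l\times_B\Gamma_{l_1}$ are the graphs of $\rho$ linear isomorphisms $\Gamma_l\to\Gamma_{l_1}$.
\end{cor}
\begin{pf}
Let $x\in\Gamma_l$ be regular, and let $l'\in N_x\cap U'$. Then $(x,x)\in\Gamma_l\times_B\Gamma_{l'}$, and $\lambda(x,x)=l'$. Applying Proposition \ref{key} to a component through this point, we get $l'\in N_{x'}$ for all regular $x'\in\Gamma_l$. The set $N_x\cap U'$ contains $l$, so it is dense in $N_x$. Hence $N_x=N_{x'}$. The direct sum decomposition holds because $f|_{\Gamma_l}$ is generically \'etale.

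On a component of $\Gamma_l\times_B\Gamma_{l_1}$, we have
$$l_1(dx_1)=s(x_1,l_1)\cdot db=\lambda(dx).$$
So $l_1(x_1)$ is a linear function of $x$. We may replace $l_1$ by any element of $N(l_1)\cap U'$ without changing $\Gamma_{l_1}$, and these elements span $\Gamma_{l_1}^*$. Therefore $x_1$ is a linear function of $x$. It is invertible by symmetry. There are $\rho$ components, since the fiber product is generically \'etale of degree $\rho$ over $\Gamma_l$.
\end{pf}

Fix $l_0\in U'$, and put $\fc=\Gamma_{l_0}$ and $F=f|_\fc$. By Corollary \ref{graphs}, the group $W$ of linear automorphisms of $\fc$ preserving $F$ has order $\rho=\deg F$. Hence $F$ identifies $B$ with $\fc/W$. Since $B$ is smooth, $W$ is a reflection group by the Chevalley--Shephard--Todd theorem. Taking $T=N(l_0)^\perp$, we obtain part (i) of Theorem \ref{main}. We write $B^\reg=F(\fc^\reg)$.

\subsection{Frames}

Let $l\in U'$. Let $i:\fc\to\Gamma_l\subset V$ be one of the isomorphisms of Corollary \ref{graphs}, and let $p:V\to\fc$ be the left inverse of $i$ with kernel $N(l)^\perp$. Denote by $\cX\subset\Hom(\fc,V)\times\Hom(V,\fc)$ the Zariski closure of the set of all such pairs $(i,p)$. We call the points of $\cX$ {\em frames}. The group $W$ acts on them by $(i,p)\mapsto(iw,w^{-1}p)$. Every frame satisfies
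\begin{equation}\label{frame}
pi=1,\qquad f(ic)=F(c),\qquad d_{ic}f=d_cF\circ p\qquad(c\in\fc).
\end{equation}

There is a dual set of identities. Let $F^\vee:\fc^*\to B^\vee=\fc^*/W$ be the quotient map. For $l$ and $i$ as above, we have
$$\chi(t,F(c),l)=\prod_{w\in W}(t-l(iwc)).$$
Thus $\gamma(l)$ is the image of $F^\vee(l\circ i)$ under a finite injective map $B^\vee\to\C^m$. This map is the normalization of its image, which $\gamma$ dominates. So $\gamma$ lifts to a polynomial map $g:V^*\to B^\vee$, with $g(l)=F^\vee(l\circ i)$. By Lemma \ref{gamma} and continuity, $d_lg$ vanishes on $\Gamma_l^\perp=\ker i^*$. It follows that every frame satisfies
\begin{equation}\label{coframe}
g(yp)=F^\vee(y),\qquad d_{yp}\,g=d_yF^\vee\circ i^*\qquad(y\in\fc^*),
\end{equation}
where $yp$ stands for $y\circ p$.

\begin{prop}\label{frames}
The maps $(i,p,c)\mapsto(ic,c)$ and $(i,p,y)\mapsto(yp,y)$ are isomorphisms
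$$\cX\times\fc^\reg\cong V\times_B\fc^\reg,\qquad \cX\times\fc^{*\reg}\cong V^*\times_{B^\vee}\fc^{*\reg}.$$
\end{prop}
\begin{pf}
Fix $y_0\in\fc^{*\reg}$. For $(x,c)\in V\times_B\fc^\reg$, define
$$p=(d_cF)^{-1}\circ d_xf,\qquad i^*=(d_{y_0}F^\vee)^{-1}\circ d_{y_0p}\,g.$$
By (\ref{frame}) and (\ref{coframe}), this gives a regular left inverse to the first map. Hence the first map is a closed embedding. Its target is \'etale over $V$, so it is reduced. A general $x\in V$ lies on some $\Gamma_l$ with $l\in U'$. Corollary \ref{graphs} then shows that every $(x,c)$ above $x$ is in the image. So the image is dense, and the map is an isomorphism. The second map is treated in the same way, using the points above $U'$.
\end{pf}

Thus $\cX$ is smooth and irreducible of dimension $n$, and it is isomorphic to $X_b$ for every $b\in B^\reg$. The conormal vectors to $X_b$ at $ic$ are the covectors $l=yp$. Since $F^\vee$ is finite, (\ref{coframe}) and homogeneity give $\|y\|=O(\|l\|)$, uniformly in the frame. As $l(ic)=y(c)$, the fiber $X_b$ is transverse to infinity.

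\subsection{The Hecke Algebra}

Put $V^{*\reg}=g^{-1}(F^\vee(\fc^{*\reg}))$. By Proposition \ref{frames}, every $l=yp\in V^{*\reg}$ is tame for every $X_b$ with $b=F(c)\in B^\reg$. Its critical points are the $iwc$, with values $y(wc)$, for $w\in W$. The proposition also identifies nearby fibers with each other. By (a) and (c) of Section \ref{thimbles}, the spaces $M(X_b,l)$ form a local system $M$ of rank $|W|$ on $B^\reg\times V^{*\reg}$.

Choose a frame $(i_0,p_0)$ and a point $c_0\in\fc^\reg$. Put $y_0=\langle\,\cdot\,,c_0\rangle$, so that
\begin{equation}\label{max}
\re y_0(wc_0)<\re y_0(c_0)\quad\mbox{for }w\ne1.
\end{equation}
Let $M_0$ be the stalk of $M$ at $(F(c_0),y_0p_0)$, and let $u\in M_0$ be the thimble at $i_0c_0$. The groups $\mathrm{Br}_W$ and $\pi_1(V^{*\reg})$ generate commuting subalgebras $\cH$ and $\cH^\vee$ of $\End(M_0)$.

\begin{lemma}\label{cyclic}
We have $\cH u=M_0=\cH^\vee u$.
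\end{lemma}
\begin{pf}
Fix $l=y_0p_0$, and let $M'$ be the sub-local system on $B^\reg$ with stalk $\cH u$. Let $O_m\subset\fc$ be the open set of all $c$ such that $\re y_0(wc)\ge\re y_0(c)$ for at most $m$ elements $w\ne1$. The set $O_0$ is convex, lies in $\fc^\reg$, and contains $c_0$. By (\ref{max}), the ray $c+tc_0$ from a point of $O_m$ stays in $O_m$ and eventually enters $O_0$. So $O_m$ is connected, and hence so is $O_m\cap\fc^\reg$.

We show by induction on $m$ that for $c\in O_m\cap\fc^\reg$ every thimble at $i_0c$ lies in $M'$. For $m=0$, such a thimble is a continuation of $\pm u$. In general, $\re y_0(wc)>\re y_0(c)$ implies $wc\in O_{m-1}$. By (b) and the induction hypothesis, the thimble at $i_0c$ is well defined up to sign in $M/M'$. By (c), it is a flat section over $O_m\cap\fc^\reg$. It vanishes over $O_0$, so it vanishes everywhere. By (a), we get $M'=M$.

For the second equality, fix $b=F(c_0)$. For $(i,p,y)\in\cX\times\fc^{*\reg}$, consider the thimbles of $yp$ at $ic_0$. Repeat the argument with the sets $\cX\times O_m^\vee$, where $O_m^\vee\subset\fc^*$ is defined by comparing $\re y(wc_0)$ with $\re y(c_0)$. These sets are connected because $\cX$ is.
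\end{pf}

An endomorphism of $M_0$ which commutes with $\cH^\vee$ is determined by its value on $u$. Every value is attained by an element of $\cH$. Hence $\cH$ is the full commutant of $\cH^\vee$, and $M_0$ is free of rank one over $\cH$. By [G1, Theorem 1.1] and Lemma \ref{LM},
$$\End(P_b)=\End(\cL)=\cH,\qquad \dim\cH=|W|.$$

To find the relations, take $c_0$ very close to a general point of a reflecting hyperplane $H$. Along the short arc representing $\sigma_H$, a fixed vertical line separates the critical values $y_0(wc)$ with $w\in W_H$, on its right, from all the others. By (b), their thimbles span a $\sigma_H$-invariant lattice of rank $|W_H|$, which contains $u$. Let $R_H$ be the characteristic polynomial of $\sigma_H$ on this lattice. Then $R_H(\sigma_H)u=0$, so $R_H(\sigma_H)=0$ in $\cH$. Such a relation persists when the base point is moved.

Thus $\cH$ is a quotient of a Hecke algebra of $W$. Both have dimension $|W|$, so they are equal. This proves part (ii) of Theorem \ref{main}.

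\section{Poles along the Discriminant}

In this section we prove Proposition \ref{key}. The only result of Section 3 that we use is Lemma \ref{gamma}. The covector $s(x_1,l_1)$ may have poles over the critical values of $f$, where $d_xf$ degenerates. We show that these two effects cancel.

\subsection{The Order of Vanishing}

Fix a hypersurface $\Delta\subset B$ containing the critical values of $f$. Let $D$ be an irreducible component of $\Delta$, with reduced equation $\delta$. Choose linear functions $\tau=(\tau_1,\dots,\tau_{r-1})$ which, together with $\delta$, are coordinates at the general point of $D$. Write covectors on $B$ as $s=\sigma\,d\delta+\pi\cdot d\tau$, and expand
$$Q(b,s)=\sum_{j\ge0}\sigma^j\,Q_j(b,\pi).$$
Let $\ord Q_j$ be the exponent of the largest power of $\delta$ dividing all the components of $Q_j$. Put
$$\kappa=\min_{j\ge1}\ \frac{\ord Q_j}{j}.$$
The number $\kappa$ does not involve any choice of $l$.

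Now let $l\in U$, and let $D'$ be a component of $\Gamma_l\cap f^{-1}(D)$. It maps onto $D$, because $f|_{\Gamma_l}$ is finite. Normalize the order of vanishing along $D'$ by $\ord(\delta\circ f)=1$. Let $k$ be the order along $D'$ of the $V^*$-valued function $x\mapsto d_x(\delta\circ f)$. Finally, write
\begin{equation}\label{lsp}
l=\sigma\,d_x(\delta\circ f)+\pi\cdot d_x(\tau\circ f),
\end{equation}
where $\sigma$ and $\pi$ are rational functions of $x\in\Gamma_l$.

\begin{lemma}\label{order}
We have $\ord\pi\ge0$, $\ord\sigma\ge-k$ and $k\le\kappa$. For $l$ outside a proper closed subset of $V^*$, we have $k=\kappa$ for every $D'$.
\end{lemma}
\begin{pf}
Near a general point of $D'$ there are analytic coordinates $(t,\tau)$ on $\Gamma_l$ in which $\delta$ is a power of $t$. Restricting (\ref{lsp}) to $\Gamma_l$ gives $\pi_j=\partial l/\partial\tau_j$, which is regular. Then $\sigma\,d_x(\delta\circ f)$ is regular by (\ref{lsp}), so $\ord\sigma\ge-k$.

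By (\ref{Q}), $Q_j(f(x),\cdot)$ is a polynomial expression which is homogeneous of degree $j$ in $d_x(\delta\circ f)$. Hence $\ord Q_j\ge jk$, and $k\le\kappa$.

Suppose that $k<\kappa$. In the identity
$$\gamma(l)=\sum_{j\ge0}\sigma^j\,Q_j(f(x),\pi)$$
on $\Gamma_l$, every term with $j\ge1$ then vanishes along $D'$. So for general $b\in D$ there is a $\pi\in\C^{r-1}$ with $\gamma(l)=Q_0(b,\pi)$.

Let $Z\subset D\times\C^m$ be the closure of the set of pairs $(b,Q_0(b,\pi))$. We have shown that $D\times\{\gamma(l)\}\subset Z$. Since $\dim Z\le2r-2$, the points $z$ with $D\times\{z\}\subset Z$ form a closed set of dimension at most $r-1$. The image of $\gamma$ has dimension $r$, so this confines $l$ to a proper closed subset.
\end{pf}

\subsection{Proof of Proposition \ref{key}}

Let $U'$ be obtained from $U$ by removing the closed subsets of Lemma \ref{order}, one for each component of $\Delta$. Let $l,l_1\in U'$, and let $S$ be the normalization of a component of $\Gamma_l\times_B\Gamma_{l_1}$. It is finite over $B$.

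Consider a prime divisor of $S$. If it does not lie over $\Delta$, then at its general point $x_1$ is a regular point of $f$, and $\lambda$ is regular. If it lies over a component $D$ of $\Delta$, write
$$\lambda=\sigma_1\,d_x(\delta\circ f)+\pi_1\cdot d_x(\tau\circ f),$$
where $\sigma_1,\pi_1$ are the coefficients (\ref{lsp}) of $l_1$ at $x_1$. Lemma \ref{order} for $l_1$ gives $\ord\pi_1\ge0$ and $\ord\sigma_1\ge-\kappa$. The same lemma for $l$ gives $\ord d_x(\delta\circ f)=\kappa$. So $\lambda$ is regular along this divisor too.

Since $S$ is normal, $\lambda$ is regular on $S$. It is invariant under scaling $(x,x_1)$, because $s_j(x_1,l_1)$ has degree $1-d_j$ and $d_xf_j$ has degree $d_j-1$. Its components are therefore of degree zero and integral over the positively graded ring $\C[B]$. Hence they are constant. \hfill$\Box$

\section{Homogeneity}

We now prove part (iii) of Theorem \ref{main}, by studying the local geometry of the variety $\cX$ of frames. The letters $H,J,K,L$ denote reflecting hyperplanes.

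\subsection{Root Spaces}

In this section, $T$ denotes the subbundle $\ker p$ of the trivial bundle $V$ over $\cX$. We identify $\fc$ with $i\fc$, so that $V=\fc\oplus T$. Differentiating (\ref{frame}) along $\cX$ gives $p\,di=0$ and $dp\;i=0$. So we have maps
$$\theta(c)=d(ic):T\cX\to T,\qquad\theta^\vee(y)=d(yp):T\cX\to T^*,$$
which are linear in $c$ and in $y$. By Proposition \ref{frames}, they are isomorphisms for regular $c$ and $y$. Put $H^\vee=\{y\mid y(v_H)=0\}$.

\begin{lemma}\label{roots}
There is a decomposition $T\cX=\bigoplus_HE_H$ into non-zero subbundles, such that $E_H$ is killed by $\theta(c)$ for $c\in H$ and by $\theta^\vee(y)$ for $y\in H^\vee$.
\end{lemma}
\begin{pf}
Let $c\in H$ and $y\in H^\vee$ have stabilizer exactly $W_H$. By interpolation and averaging, choose an invariant polynomial $\varphi$ on $\fc$ which agrees with the linear function $y$ to high order at $c$. Likewise choose $\psi$ on $\fc^*$ which agrees with $c$ to high order at $y$. Extend them through $f$ and $g$ to polynomials $\tilde\varphi$ on $V$ and $\tilde\psi$ on $V^*$. By (\ref{frame}) and (\ref{coframe}), their gradient maps satisfy
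$$d\tilde\varphi(ic')=d\varphi(c')\,p,\qquad d\tilde\psi(y'p)=i\,d\psi(y').$$
In particular, each of $ic$ and $yp$ is a polynomial function of the other. So $\theta(c)$ and $\theta^\vee(y)$ have the same kernel $E_H$, which is therefore independent of $c$ and $y$.

Let $c_1$ be regular, and put $c_t=c+tc_1$. The polynomial map $\Psi=d\tilde\psi\circ d\tilde\varphi$ satisfies $\Psi(ic_t)=ic'_t$, where $c'_t=c+O(t^n)$ does not depend on the frame. Hence $\theta(c'_t)=d\Psi\circ\theta(c_t)$, and $\theta(c)\theta(c_t)^{-1}$ is regular at $t=0$. This operator is $A(A+t)^{-1}$, where $A=\theta(c)\theta(c_1)^{-1}$. So the eigenvalue $0$ of $A$ is semisimple.

Apply this at the points where a general line $c_2+tc_1$ meets the reflecting hyperplanes. We find that $\theta(c_1)^{-1}\theta(c_2)$ is diagonalizable, with eigenspaces $E_H$. Their dimensions are upper semicontinuous and have constant sum, so they are constant.

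Suppose $E_H=0$. Let $\delta$ be the equation of $F(H)$, and let $h$ be an irreducible factor of $\delta\circ f$. The zero set of $h(ic)$ in $\cX\times\fc$ is a non-empty $W$-invariant divisor inside $\bigcup_w\cX\times wH$. So it contains $\cX\times H$. But $\cX\times\fc\to V$ is \'etale at the general point of $\cX\times H$. Hence $h$ is the only factor of $\delta\circ f$, and $h(ic)$ has a simple zero along $\cX\times H$. Being a root of $\delta\circ f$, the polynomial $h$ is constant on the general fibers. So $h(ic)$ is a $W$-invariant function of $c$. Such a function cannot have a simple zero along $H$.
\end{pf}

We identify $T\cX$ with $T$ by the rule $\theta(c)\xi=\alpha_H(c)\,\xi$ for $\xi\in E_H$. Similarly, we write $\theta^\vee(y)\xi=y(v_H)\,\xi^\flat$, and put $q(\xi,\eta)=\xi^\flat(\eta)$. For $\xi\in E_H$ and $\eta\in E_K$, the identity $dp\wedge di=0$ reads
$$y(v_H)\,\alpha_K(c)\,q(\xi,\eta)=y(v_K)\,\alpha_H(c)\,q(\eta,\xi).$$
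Therefore $q$ is an orthogonal sum of non-degenerate symmetric forms $q_H$ on the $E_H$.

\subsection{The Structure Equations}

For $H\ne K$, the {\em pencil} $\Pi(H,K)$ is the set of reflecting hyperplanes containing $H\cap K$. Two distinct pencils share at most one hyperplane.

Write the trivial connection on $V=\fc\oplus\bigoplus E_H$ as $\partial=\nabla+\Omega$, where $\nabla$ preserves the summands and the tensor $\Omega$ has no diagonal blocks. For $\xi\in E_H$ and $\eta\in E_K$, we have
$$\Omega(\xi)c=\alpha_H(c)\,\xi,\qquad\Omega(\xi)\eta=\omega(\xi,\eta)-q(\xi,\eta)\,v_H,$$
with $\omega(\xi,\eta)\in\bigoplus_{L\ne K}E_L$. A subscript $L$ will denote the component in $E_L$. For $H\ne K$, put
$$\{\xi,\eta\}=\sum_{L\ne H,K}[\xi,\eta]_L.$$
This is a tensor.

\begin{lemma}\label{codazzi}
The tensor $\omega$ vanishes on $E_K\times E_K$. For sections $\xi$ of $E_H$ and $\eta$ of $E_K$ with $H\ne K$, the following hold.

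{\em (a)} We have $[\xi,\eta]=\nabla_\xi\eta-\nabla_\eta\xi+\{\xi,\eta\}$ and $\nabla_\xi q_K=0$.

{\em (b)} The components $\omega(\xi,\eta)_L$ and $\{\xi,\eta\}_L$ vanish unless $L\in\Pi(H,K)\setminus\{H,K\}$. In that case they agree up to a non-zero constant depending only on $H,K,L$.
\end{lemma}
\begin{pf}
Apply $[\partial_\xi,\partial_\eta]=\partial_{[\xi,\eta]}$ to the sections $ic$ and $yp$. This gives
\begin{align*}
\alpha_K\otimes\partial_\xi\eta-\alpha_H\otimes\partial_\eta\xi&=\sum_L\alpha_L\otimes[\xi,\eta]_L,\\
v_K\otimes\partial_\xi\eta^\flat-v_H\otimes\partial_\eta\xi^\flat&=\sum_Lv_L\otimes[\xi,\eta]_L^\flat.
\end{align*}
No two of the $\alpha_L$ are proportional, and neither are two of the $v_L$.

The $E_K$-component of the first equation gives $\nabla_\xi\eta=[\xi,\eta]_K$ and $\omega(\eta,\xi)_K=0$. The $E_H$-component gives the same with the roles exchanged. The remaining components give (b).

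The $E_K^*$-component of the second equation gives $\nabla_\xi(\eta^\flat)=(\nabla_\xi\eta)^\flat$, that is, $\nabla_\xi q_K=0$. It also shows that $\partial_\eta\xi^\flat$ vanishes on $E_K$. Hence $\xi^\flat(\partial_\eta\zeta)=0$ for every section $\zeta$ of $E_K$. Since $H\ne K$ is arbitrary, $\omega(\eta,\zeta)=0$.
\end{pf}

Thus $\omega$ is a sum of tensors $\omega_\Pi$, one for each pencil $\Pi$, and $\omega_\Pi$ involves only the $E_L$ with $L\in\Pi$. Let $\cR$ be the curvature of $\nabla$. For $\xi\in E_H$ and $\eta\in E_K$ with $H\ne K$, the flatness of $\partial$ gives
\begin{equation}\label{flat}
\cR(\xi,\eta)+(\nabla_\xi\Omega)(\eta)-(\nabla_\eta\Omega)(\xi)-\Omega(\{\xi,\eta\})+[\Omega(\xi),\Omega(\eta)]=0.
\end{equation}

\begin{lemma}\label{gauss}
Let $\xi\in E_H$ and $\eta\in E_K$, with $H\ne K$.

{\em (a)} The operator $\cR(\xi,\eta)$ is the block diagonal part of $-[\Omega(\xi),\Omega(\eta)]$. It vanishes on $E_L$ for $L\notin\Pi(H,K)$.

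{\em (b)} We have $\nabla_\xi\,\omega_\Pi=0$ for every pencil $\Pi$ not containing $H$.

{\em (c)} For $\zeta\in E_L$ with $L\notin\Pi(H,K)$, we have
$$\omega(\{\xi,\eta\},\zeta)=\omega(\xi,\omega(\eta,\zeta))-\omega(\eta,\omega(\xi,\zeta)).$$

{\em (d)} If $\alpha_H(v_K)\ne0$, then $E_H$ is spanned by the vectors $\{\eta',\eta''\}_H$, with $\eta'\in E_K$, $\eta''\in E_L$ and $L\in\Pi(H,K)\setminus\{H,K\}$.
\end{lemma}
\begin{pf}
The first assertion of (a) is the block diagonal part of (\ref{flat}).

Let $\zeta\in E_L$ with $L\notin\Pi(H,K)$. Regard $\alpha_H,\alpha_K,\alpha_L$ as the vertices of a triangle in a projective plane, and apply (\ref{flat}) to $\zeta$. By Lemma \ref{codazzi}(b), the components of the terms are located as follows. The first term lies at the vertex $L$. The second and third lie on the sides $KL$ and $HL$ respectively, away from the vertices. Each of the remaining components lies on a line joining a vertex to a non-vertex point of the opposite side, and differs from both of these points. So it lies on no side. The four groups of terms therefore vanish separately. This gives the rest of (a), and also (b) and (c).

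For (d), apply (\ref{flat}) to $\zeta\in E_K$ and take the $E_H$-component. The first three terms contribute nothing, and we get
$$\alpha_H(v_K)\,q(\eta,\zeta)\,\xi=-\omega(\{\xi,\eta\},\zeta)_H-\omega(\eta,\omega(\xi,\zeta))_H.$$
Since $E_K\ne0$, we may choose $q(\eta,\zeta)=1$. Now use Lemma \ref{codazzi}(b).
\end{pf}

\subsection{Proof of Theorem \ref{main}(iii)}

Assume that $W$ is irreducible and $r\ge3$. For a given $J$, consider the span of all $v_K$ with $\alpha_J(v_K)\ne0$. It is stable under the reflections in these $K$. The other reflections fix $v_J$, so they preserve it as well. Hence this span is $\fc$, which has dimension at least three. It follows that:

\medskip\noindent
$(*)$ For every pencil $\Pi$ and every $J\in\Pi$, there is a $K\notin\Pi$ with $\alpha_J(v_K)\ne0$.

\begin{prop}\label{parallel}
Let $H,K,L$ be distinct members of a pencil $\Pi$. Let $\eta'\in E_K$, $\eta''\in E_L$ and $\xi=\{\eta',\eta''\}_H$. Let $\varepsilon$ be the endomorphism which equals $\cR(\eta',\eta'')$ on $E_H$ and is zero on all other summands of $V$. Then $\nabla_\xi\Omega+\varepsilon\cdot\Omega=0$.
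\end{prop}
\begin{pf}
We must show that the derivation $\mathcal D=\nabla_\xi+\varepsilon$ kills all the tensors $q_J$ and $\omega_{\Pi'}$. If $J\ne H$, or if $H\notin\Pi'$, then $\nabla_\xi$ and $\varepsilon$ kill the tensor separately.

Next let $\beta$ be either $q_H$, or $\omega_{\Pi'}$ with $H\in\Pi'\ne\Pi$. By Lemmas \ref{codazzi}(a) and \ref{gauss}(b), $\beta$ is parallel along $E_J$ for every $J\in\Pi\setminus\{H\}$. Extend $\eta',\eta''$ to local sections of $E_K,E_L$. Their bracket lies in $\bigoplus_{J\in\Pi}E_J$, and its $E_H$-component is $\xi$. Therefore
$$\cR(\eta',\eta'')\cdot\beta=\big([\nabla_{\eta'},\nabla_{\eta''}]-\nabla_{[\eta',\eta'']}\big)\beta=-\nabla_\xi\beta.$$
By Lemma \ref{gauss}(a), the left hand side is $\varepsilon\cdot\beta$. So $\mathcal D\beta=0$.

Only $\omega_\Pi$ remains. Let $J,J',J''$ be distinct members of $\Pi$. By $(*)$ and Lemma \ref{gauss}(d), $E_J$ is spanned by vectors $\{\xi_1,\xi_2\}_J$. Here $\xi_a\in E_{H_a}$, and $H_1,H_2\notin\Pi$ span a pencil through $J$. For $\zeta\in E_{J'}$, take the $E_{J''}$-component of Lemma \ref{gauss}(c). Since $\Pi(H_1,H_2)\cap\Pi=\{J\}$, it reads
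$$\omega_\Pi(\{\xi_1,\xi_2\}_J,\zeta)_{J''}=\omega(\xi_1,\omega(\xi_2,\zeta))_{J''}-\omega(\xi_2,\omega(\xi_1,\zeta))_{J''}.$$
Apart from $\omega_\Pi$ on the left, every tensor in this identity belongs to a pencil through $H_1$ or $H_2$. Such a pencil differs from $\Pi$, so its tensor is killed by $\mathcal D$. Applying $\mathcal D$ gives $(\mathcal D\omega_\Pi)(\{\xi_1,\xi_2\}_J,\zeta)_{J''}=0$. Hence $\mathcal D\omega_\Pi=0$.
\end{pf}

By Lemma \ref{gauss}(d), every tangent vector is a sum of vectors $\xi$ as in Proposition \ref{parallel}. Locally on $\cX$ such expressions can be chosen holomorphically. By Lemma \ref{gauss}(a), both $\xi$ and $\varepsilon$ are obtained from $\eta',\eta''$ by universal algebraic formulas in $\Omega$. The rest of the proof is a standard integration argument (cf.\ [Si]).

Fix any frame $x_0=(i_0,p_0)$. Let $\mathcal P\subset GL(V)$ be the set of all $u$ such that, for some frame $x=(i,p)$, we have $ui_0=i$ and $u(E_{H,x_0})=E_{H,x}$ for all $H$. It is a principal bundle over $\cX$, with group $\prod_HGL(E_{H,x_0})$. Let $u^*\Omega$ denote the tensor $\Omega_x$ transported to $x_0$. By Proposition \ref{parallel}, $u^*\Omega$ stays in one orbit of the structure group along any path in $\mathcal P$. Therefore
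$$\mathcal Q=\{u\in\mathcal P\mid u^*\Omega=\Omega_{x_0}\}$$
is a submanifold, and it maps submersively onto $\cX$.

A tangent vector to $\mathcal P$ at $u\in\mathcal Q$ has the form $u(\Omega_{x_0}(\xi)+A)$, where $A$ is in the Lie algebra of the structure group. It is tangent to $\mathcal Q$ exactly when $u^*(\nabla_{u\xi}\Omega)=A\cdot\Omega_{x_0}$. By Proposition \ref{parallel}, $\nabla\Omega$ at a point is determined by $\Omega$ at that point. So this condition does not depend on $u$.

Thus $u^{-1}T_u\mathcal Q$ is a fixed subspace of $\End(V)$. It is a Lie subalgebra, since the corresponding left invariant vector fields are tangent to $\mathcal Q$. Near the identity, $\mathcal Q$ coincides with the connected Lie subgroup $G_0$ that it defines.

We have $f(ui_0c)=F(c)$ for $u\in G_0$ near the identity, and hence for all $u\in G_0$. The points $ui_0c$ fill a subset of $V$ with non-empty interior. So $f$ is $G_0$-invariant, and $G_0\subset G$. For regular $c$, the $G_0$-orbit of $i_0c$ is open in $X_{F(c)}$. Since $x_0$ was arbitrary, every $G$-orbit in this connected fiber is open. So $G$ is transitive on it.

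Finally, a $G$-invariant polynomial is constant on the general fibers, so it lies in $\C[f_1,\dots,f_r]$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Isoparametric Hypersurfaces}

It remains to justify Example \ref{iso}. Let $\Phi$ be a Cartan--M\"unzner polynomial on $\R^d$, of degree $m\ge3$, and put $f=(\|x\|^2,\Phi)$. We use the following results of M\"unzner [M].

The regular level sets of $f$ in $\R^d$ are connected. For a regular point $x$, the normal plane $\Sigma_x$, spanned by $x$ and $\mathrm{grad}\,\Phi(x)$, meets every level set. It equals $\Sigma_{x'}$ for each of its regular points $x'$. There is an isometry $\Sigma_x\cong\C$ under which $f$ becomes $(|z|^2,\re z^m)$. These are the basic invariants of the dihedral group $W$ of order $2m$.

\begin{prop}
The complexification $f:\C^d\to\C^2$ is admissible and minimal, with Weyl group $W$. If the isoparametric hypersurface is not homogeneous, then no linear group is transitive on the general fibers of $f$.
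\end{prop}
\begin{pf}
Identify $V$ with $V^*$ by the quadratic form. The real pairs $(x,l)$ of regular points in a common normal plane are Zariski dense in $C$. So $C$ is symmetric in $x$ and $l$. For general $l$, the variety $\Gamma_l$ is therefore the plane spanned by $l$ and $\mathrm{grad}\,\Phi(l)$. The map $f$ is finite on this plane when $l$ is real, hence also when $l$ is general. This gives (A2).

On each normal plane, $l(x)$ is a root of $\prod_w(t-l(wx))$. The coefficients of this polynomial are fixed polynomials in $f(x)$ and $f(l)$. By density, this integral equation holds on all of $C$. This gives (A3).

For (A1), we check that $\C(f)$ is algebraically closed in $\C(V)$. After clearing denominators, it is enough to consider a polynomial $h$ which is integral over $\C[f]$. It is constant on the connected real level sets. So its restriction to a normal plane is $W$-invariant, and $h\in\C[f]$. Thus $f$ is admissible, and it is minimal by Lemma \ref{rank}.

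The group $G$ of Theorem \ref{main} is a subgroup of $O_d(\C)$ defined over $\R$. If it were transitive on the general complex fibers, its real points would have open orbits on the general real level sets. The hypersurface would then be homogeneous.
\end{pf}

The inhomogeneous examples of [FKM] have $m=4$. For each of them, Theorem \ref{main} shows that the endomorphism ring of the nearby cycles sheaf is an eight-dimensional Hecke algebra of type $B_2$.

\end{document}
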